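# Series of optimal size for the asymptotic curves of unstable points

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

In Hamiltonian systems the Moser series of an asymptotic curve has in general a finite radius of convergence, and longer arcs are obtained by composing more and more series. We construct one series of partial fractions that converges along the whole curve. The number of its terms needed for the arc generated by $m$ iterations is at most the length of that arc times $e^{O(\sqrt m)}$. We prove that this is optimal, up to a factor of the same kind, among all rational approximations. For polynomials the length is replaced by the maximal stretching of the curve. We also find the exact radius of convergence for a non-entire mapping and for the parametrically forced pendulum. In the standard map, where the radius is infinite, the Moser series needs a tower of $m$ exponentials of terms.

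## 2 Introduction

The normal form series near an unstable periodic orbit of two degrees of freedom contain no small divisors, and they converge (Moser 1956, 1958; Giorgilli 2001). Let $F$ be a real analytic mapping of the plane, for example a Poincaré map, with an unstable invariant point $O=(0,0)$ of eigenvalue $\lambda>1$. Along the unstable asymptotic curve the normalizing transformation is a power series $W(\xi)$ with

$$W(\lambda\xi)=F(W(\xi)). \tag{1}$$

This equation extends $W$ to all real $\xi$. The stable curve is treated by using $F^{-1}$. We call the part $|\xi|\le\lambda^m$ of the curve the *$m$-th arc*. It is the $m$-th image of the arc $|\xi|\le1$.

For entire mappings the series has an infinite radius of convergence (Da Silva Ritter et al. 1987). Contopoulos, Efthymiopoulos and Katsanikas (2014, hereafter CEK) and Efthymiopoulos et al. (2014) found numerically that in their Hamiltonian models, and in a non-entire mapping, the series stops short of the first homoclinic point. Developing an idea of Ozorio de Almeida and Vieira (1997), they reached the $m$-th arc by a composition of series, whose depth grows with $m$.

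Later, Harsoula et al. (2015) observed that in the Hénon map the required number of terms grows exponentially with $m$. Kalies et al. (2018) covered long pieces of invariant manifolds by validated Taylor charts, and Kaszás and Haller (2025) extended such manifolds by Padé approximants. Mittag-Leffler's summation also continues any analytic germ along the real axis. To our knowledge, none of these methods comes with a bound on the number of terms in terms of the dynamics, and it was not known how small this number can be.

In the present paper we answer this question. In sections 3 and 4 we find exactly how far the Moser series goes in some basic examples. Section 5 contains the main result (Theorem 4): a single series for the whole curve, with matching upper and lower bounds for its size.

The counting of analytic charts in blocks of iterations is due to Yomdin (1987, 1991; see also Binyamini and Novikov 2019), who compared the growth of curves with the topological entropy. Separating the times at which a piece of curve has macroscopic size is akin to the "geometric times" of Burguet (2024). Here the number of charts is compared with the actual length of the given curve, or of any approximation to it.

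The letters $C,c$ denote positive constants that depend only on the system and may change from line to line.

## 3 Mappings

We consider the mappings

$$x_1'=x_1+f(x_1+x_2),\qquad x_2'=x_1+x_2, \tag{2}$$

with the two forces used by CEK ($K>0$):

$$f(u)=K\sin u,\qquad\qquad f(u)=\frac{K\sin u}{2-\cos u}=2K\sum_{k\ge1}(2-\sqrt3)^k\sin ku .$$

The first gives the standard map. In both cases $\lambda+\lambda^{-1}=2+K$, and $W=(x_1,x_2)$ is odd, with the normalization $W(\xi)=(\lambda-1,1)\,\xi+O(\xi^3)$.

Put $y_*=\infty$ in the first case and $y_*=\operatorname{arccosh}2$ in the second. The function $\tilde f(y)=f(iy)/i$ is increasing on $[0,y_*)$, satisfies $\tilde f(y)\ge Ky$, and tends to infinity at $y_*$. The real curve $X(s)=W(is)/i$ satisfies

$$X_2(s)=X_1(s/\lambda)+X_2(s/\lambda),\qquad X_1(s)=X_1(s/\lambda)+\tilde f(X_2(s)). \tag{3}$$

These equations continue $X$, with positive components, as long as $X_2<y_*$, and they give $X_2(\lambda s)\ge(1+K)X_2(s)$. In the second case $X_2$ therefore reaches $y_*$ at a first finite value $s=s_*$. For the standard map we set $s_*=\infty$.

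**Theorem 1.** *The radius of convergence of $W$ is exactly $s_*$. Moreover, $W$ is holomorphic in the whole strip $|\operatorname{Im}\xi|<s_*$, and there $|\operatorname{Im}x_j(\xi)|\le X_j(|\operatorname{Im}\xi|)$ for $j=1,2$.*

*Proof.* The Fourier coefficients of $f$ are non-negative and $|\operatorname{Im}\sin z|\le\sinh|\operatorname{Im}z|$. Hence

$$|\operatorname{Im}f(z)|\le\tilde f(|\operatorname{Im}z|)\qquad(|\operatorname{Im}z|<y_*).$$

Let $|\operatorname{Im}\xi|<s<s_*$. The linear term of $W$ shows that

$$|\operatorname{Im}x_j(\lambda^{-n}\xi)|\le X_j(\lambda^{-n}s)$$

for large $n$, locally uniformly in $\xi$. By (2) and (3) these inequalities pass from $n$ to $n-1$, down to $n=0$, and the argument of $f$ stays in its strip of holomorphy. Thus (1) continues $W$ to the strip. Letting $s\downarrow|\operatorname{Im}\xi|$ gives the bound. If $s_*$ is finite, (3) shows that $X_1(s)\to\infty$ as $s\uparrow s_*$, so $is_*$ is singular. ∎

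Letting $\operatorname{Im}\xi\to0$ in the bound, we find

$$|x_j'(\xi)|\le x_j'(0)\qquad\text{for all real }\xi, \tag{4}$$

where the prime now denotes the derivative.

For the standard map, CEK inferred from a numerical fit that the d'Alembert radii grow like $\log N$. The true growth is much slower. Let $e_0=1$, $e_{k+1}=\exp e_k$, and let $\log^*n$ be the least $k$ with $e_k\ge n$. Write

$$Y(s)=X_2(s)=\sum_{n\text{ odd}}y_ns^n ,$$

so that the coefficients of $x_2(\xi)$ are $\pm y_n$.

**Theorem 2.** *In the standard map, for all odd $n$,*

$$c\,\lambda^{\log^*n}\le y_n^{-1/n}\le C\,\lambda^{\log^*n}.$$

*The truncation of $x_2$ at an odd order $N\ge3$ has error at most $1$ on $[-R,R]$ if $R\le c\lambda^{\log^*N}$, and only if $R\le C\lambda^{\log^*N}$.*

*Proof.* Equations (3) give

$$Y(\lambda s)+Y(s/\lambda)-(2+K)Y(s)=K\big(\sinh Y(s)-Y(s)\big).$$

On the left, $y_n$ is multiplied by $\lambda^n+\lambda^{-n}-\lambda-\lambda^{-1}$, which lies in $(0,\lambda^n)$ for $n\ge3$. Hence all the $y_n$ are positive, and

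$$y_n\ge\frac{K}{\lambda^n\,k!}\,y_{n_1}\cdots y_{n_k} \tag{5}$$

whenever $k\ge3$ and $n_1,\dots,n_k$ are odd, with $\sum n_i=n$. Put $\theta_n=y_n^{1/n}$.

*Upper bound for $\theta_n$.* We have $Y(\lambda s)\le(2+K)e^{Y(s)}$. Choose $B>0$ with $e^B\ge2+K+B$. Then $Y(\lambda s)+B\le e^{Y(s)+B}$, so $Y(\lambda^k)\le e_{k+k_0}$ for a fixed $k_0$ and all $k\ge0$. For large $n$ take $k=\log^*n-k_0-1$. Then $y_n\lambda^{kn}\le Y(\lambda^k)<n$, which gives $\theta_n\le C\lambda^{-\log^*n}$.

*Lower bound for $\theta_n$.* Let $\tau(n)$ be the minimum of $\theta_j$ over odd $j\le n$. If $j$ and $n>3j$ are odd, we can write $n=(k-1)j+j'$, with $k\ge3$ and $j'$ odd and $j\le j'<3j$. Since $k\le n/j$, we have $k!\le n^{n/j}$, and (5) gives

$$\theta_n\ge\lambda^{-1}K^{1/n}n^{-1/j}\,\tau(3j).$$

Let $j_i$ be the least odd integer $\ge e_i^2$. For $3j_i<n\le3j_{i+1}$ we have $\log n\le\log9+2e_i\le5e_i$. Therefore

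$$\tau(3j_{i+1})\ge\lambda^{-1}\big(e^{-5}\min(1,K)\big)^{1/e_i}\,\tau(3j_i).$$

As $\sum1/e_i$ converges, $\tau(3j_i)\ge c\lambda^{-i}$. Taking $i=\log^*n$ gives $\theta_n\ge c\lambda^{-\log^*n}$.

*Truncation.* If $R\le c\lambda^{\log^*N}$, with $c$ small, the neglected terms sum to at most $\sum_{n>N}2^{-n}$. Conversely, suppose that the error is at most $1$ and that $R\ge1$. By (4) the truncation is bounded by $2R$ on $[-R,R]$. Chebyshev's bound for the leading coefficient gives $y_NR^N\le2^NR$. Hence $R\le(2/\theta_N)^{N/(N-1)}\le C\lambda^{\log^*N}$. ∎

Thus the Moser series reaches the $m$-th arc only at an order which is a tower of exponentials of height $m+O(1)$.

## 4 Hamiltonians

We consider first the parametrically forced pendulum

$$H=\frac{p^2}{2}-a(t)\cos\psi, \tag{6}$$

where $a\ge0$ is continuous, $T$-periodic and not identically zero. An example is $a=\omega_0^2(1+\varepsilon\cos\omega t)$ with $|\varepsilon|\le1$. With $u=\psi+\pi$ the equation of motion is $\ddot u=a(t)\sin u$. Let $F$ be the map from $t=0$ to $t=T$.

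The monodromy matrix of $\ddot u=a(t)u$ has positive entries and determinant $1$. It therefore has an eigenvalue $\lambda>1$ with a positive eigenvector $(1,v)$, and we normalize $W(\xi)=(1,v)\,\xi+O(\xi^3)$.

For $s>0$ let $Y(t,s)$ be the real solution of

$$\ddot Y=a(t)\sinh Y$$

with $(Y,\dot Y)=W(i\lambda^{-n}s)/i$ at $t=-nT$, for large $n$. It is positive and increasing in $t$. Let $s_*$ be the supremum of the $s$ for which it stays finite up to $t=0$.

**Theorem 3.** *The number $s_*$ is finite and is exactly the radius of convergence of $W$. The function $W$ is holomorphic in the whole strip $|\operatorname{Im}\xi|<s_*$.*

*Proof.* Let $Y(\cdot,s)$ be finite up to $t=0$, and let $|\operatorname{Im}\xi|<s$. For large $n$, the solution $u$ that starts from $W(\lambda^{-n}\xi)$ at $t=-nT$ satisfies initially

$$|\operatorname{Im}u|<Y,\qquad|\operatorname{Im}\dot u|<\dot Y .$$

While these inequalities hold we have $|\operatorname{Im}\ddot u|\le a\sinh Y=\ddot Y$, so they persist. They also give $|\ddot u|\le a\cosh Y$. Hence $u$ exists up to $t=0$, and it depends holomorphically on $\xi$. This proves the statement about the strip. It also shows that the admissible $s$ form an interval, which is open by continuous dependence.

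Suppose that all $s$ were admissible. Comparison with the linear equation then gives $Y(-T,s)\to\infty$ as $s\to\infty$. Take a subinterval of $[-T,0]$ on which $a\ge a_0>0$. A solution that enters it with the value $Y_0$, and with $\dot Y\ge0$, blows up within the time

$$\int_{Y_0}^\infty\frac{dY}{\sqrt{2a_0(\cosh Y-\cosh Y_0)}} .$$

This time tends to zero as $Y_0\to\infty$, a contradiction. So $s_*<\infty$.

Finally, $Y(0,s)$ is unbounded as $s\uparrow s_*$. Otherwise $Y$ and $\dot Y$ would remain bounded, and $s_*$ would belong to the open interval of admissible values. Thus $is_*$ is singular. ∎

For constant $a$ the first component of $W$ is $4\arctan(\xi/4)$, and $s_*=4$. The disc of convergence then ends precisely at the middle point $\psi=0$, as CEK observed.

In Theorems 1 and 3, when $s_*$ is finite, we can use the substitution of Poincaré and Sundman (Sundman 1912),

$$\xi=\frac{4s_*}{\pi}\operatorname{artanh}w .$$

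It turns the Moser series into a power series in $w$ that converges for $|w|<1$. This series represents the **whole** asymptotic curve, with all its homoclinic points. Its $n$-th coefficient is a linear combination of the first $n$ Moser coefficients.

These arguments depend on the signs of the coefficients. The next section needs only the following condition.

**(U)** *There are $\rho>0$ and $A\ge2$ such that $F$ is holomorphic, with $\|DF\|\le A$, in the complex ball of radius $\rho$ around every point of the real asymptotic curve.*

This holds whenever the curve stays, modulo the periods of the angles, in a compact set on which $F$ is real analytic. It holds for both mappings (2), because $f'$ is bounded in a strip. It also holds for the Hamiltonian of CEK,

$$H=\frac{p^2}2-\omega_0^2\,[1+\varepsilon(1+p)\cos\omega t]\cos\psi . \tag{7}$$

Indeed, with $\beta=\varepsilon\omega_0^2\cos\omega t\cos\psi$, we have $\dot\psi=p-\beta$ and

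$$\ddot\psi=-\omega_0^2(1+\varepsilon\cos\omega t)\sin\psi+\beta\beta_\psi-\beta_t .$$

The right side and its $\psi$-derivative are bounded for $|\operatorname{Im}\psi|\le1$. Gronwall's inequality then gives (U) in the variables $(\psi,\dot\psi)$. The passage to $(\psi,p)$ and its inverse have bounded derivatives in this strip, so (U) holds in these variables too. The same applies to (6).

In (2), (6) and (7) the force is bounded for real angles. Hence the $m$-th arc, drawn in the plane, has diameter $O(m^2)$.

## 5 Extended series

Let $L_m$ and $D_m$ be the length and the diameter of the $m$-th arc. Define its maximal stretching and the growth rate of the length by

$$G_m=\lambda^m\max_{|\xi|\le\lambda^m}|W'(\xi)|,\qquad h=\limsup_{m\to\infty}\frac{\log L_m}{m}.$$

A transversal homoclinic point produces a horseshoe, and then $h>0$.

Let $n_m(\delta)$ be the least $n$ for which some real rational function, with components of degree at most $n$, approximates $W$ within $\delta$ for $|\xi|\le\lambda^m$. Let $n_m^{\rm pol}(\delta)$ be the same quantity for polynomials.

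**Theorem 4.** *Assume (U). Then the following statements hold for all large $m$.*

**(a)** *There are poles $z_j$ and coefficients $c_{jk}\in\mathbb C^2$, independent of $m$, and increasing sets of indices $J_m$ with $\#J_m\le e^{C\sqrt m}L_m$, with this property. For every $q\ge1$ there is a real polynomial $P_{m,q}$ of degree less than $q$ such that*

$$S_{m,q}(\xi)=P_{m,q}(\xi)+2\operatorname{Re}\sum_{j\in J_m}\sum_{k=1}^{q}\frac{c_{jk}}{(\xi-z_j)^k} \tag{8}$$

*differs from $W$ by at most $e^{Cm}2^{-q}$ on $[-\lambda^m,\lambda^m]$.*

**(b)** *For $0<\delta\le e^{-C\sqrt m}$,*

$$e^{-C\sqrt m}\,\frac{L_m}{D_m}\le n_m(\delta)\le e^{C\sqrt m}L_m\log\frac1\delta,$$

$$e^{-C\sqrt m}\,\frac{G_m}{D_m}\le n_m^{\rm pol}(\delta)\le e^{C\sqrt m}G_m\log\frac1\delta .$$

**(c)** *Suppose also that $h>0$ and $\log D_m=o(m)$. Then there is $\delta_0>0$ such that, for every fixed $\delta\le\delta_0$,*

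$$\limsup_{m\to\infty}\frac{\log n_m(\delta)}m=h .$$

*Moreover, for infinitely many $m$ the factors $e^{\pm C\sqrt m}$ disappear:*

$$\#J_m\le CL_m,\qquad c\,\frac{L_m}{D_m}\le n_m(\delta)\le CL_m\log\frac{L_m}{\delta}.$$

*The lower bounds for $n_m$ remain valid for rational functions of any continuous monotone function of $\xi$.*

Taking $S_m=S_{m,m^2}$, we obtain the single series

$$W=S_{m_0}+\sum_{m\ge m_0}(S_{m+1}-S_m), \tag{9}$$

which converges uniformly on every bounded interval. It is of Mittag-Leffler type: each term consists of new partial fractions and a polynomial. Its partial sum $S_m$ gives the $m$-th arc with error $e^{-cm^2}$ and has degree at most $e^{C\sqrt m}L_m$. By (b), no rational formula of this accuracy is shorter by more than a factor $D_me^{O(\sqrt m)}$.

We prove the theorem in five steps.

**Step 1. The local radius.** We decrease $\rho$ so that $W((-1,1))$ has diameter greater than $\rho$. An open disc centred on the real axis is called *good* if $W$ extends holomorphically to it, with an image of diameter at most $\rho$. Let $r(x)$ be the radius of the largest good disc with centre $x$.

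A smaller disc contained in a good disc, and centred on the real axis, is good. Together with Cauchy's estimate this gives

$$0<r(x)\le1+|x|,\qquad|r(x)-r(y)|\le|x-y|,\qquad|W'(x)|\le\rho/r(x).$$

Define

$$\mathcal N_m=\int_{-\lambda^m}^{\lambda^m}\frac{dx}{r(x)},\qquad\mathcal M_m=\frac{\lambda^m}{\min_{|x|\le\lambda^m}r(x)} .$$

Both are at least $1$, and

$$L_m\le\rho\,\mathcal N_m,\qquad G_m\le\rho\,\mathcal M_m,\qquad\mathcal N_m\le2\mathcal M_m. \tag{10}$$

The main task is to reverse the first two inequalities.

**Step 2. A block of $b$ iterations.** Let $b\ge1$ be an integer, and put

$$\sigma=\tfrac14\rho A^{-2b},\qquad I(x)=\big[x-\tfrac12r(x),\,x+\tfrac12r(x)\big].$$

We claim that

$$\frac{\lambda^b}{r(\lambda^bx)}\le\frac{2A^b}{r(x)}\qquad\text{for all }x, \tag{11}$$

$$\frac{\lambda^b}{r(\lambda^bx)}\le\frac{6}{r(x)}\qquad\text{if }\operatorname{diam}W(I(x))\le\sigma. \tag{12}$$

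Let $g(z)=W(x+z)-W(x)$. Suppose that $|g|\le\rho/(2A^b)$ for $|z|<t$. By (U) and induction on $j\le b$, the function $F^j(W(x+z))$ is holomorphic there and stays within $\rho A^{j-b}/2$ of $W(\lambda^jx)$. By (1), the disc of centre $\lambda^bx$ and radius $\lambda^bt$ is then good.

Schwarz's lemma gives $|g(z)|\le\rho|z|/r(x)$. So we can always take $t=r(x)/(2A^b)$, which proves (11).

For (12), put $w=2z/r(x)$. Then $|g|\le\rho$ on the unit $w$-disc and $|g|\le\sigma$ on its real diameter. In either half-disc the harmonic measure of the diameter is

$$1-\frac2\pi\arctan\frac{2|\operatorname{Im}w|}{1-|w|^2},$$

which exceeds $1/2$ for $|w|\le1/3$. Since $\log|g|$ is subharmonic, the two-constants theorem gives $|g|\le\sqrt{\rho\sigma}=\rho/(2A^b)$ there. So we can take $t=r(x)/6$, which proves (12).

The point is that the constant $6$ does not depend on $b$. We also note that (11) implies

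$$\mathcal N_{m+b}\le2A^b\mathcal N_m,\qquad\mathcal M_{m+b}\le2A^b\mathcal M_m. \tag{13}$$

**Step 3. Comparison with any approximating curve.** Assume that $\lambda^b\ge4$. Let $S$ be a continuous curve of length $\ell$, defined for $|\xi|\le\lambda^m$, with $|S-W|\le\sigma/4$. For $b\le k\le m$ put $R=\lambda^{k-b}$ and

$$E=\{\,|x|\le R:\ \operatorname{diam}W(I(x))>\sigma\,\}.$$

For $x\in E$ we have $I(x)\subset[-2R,2R]\subset[-\lambda^m/2,\lambda^m/2]$, and the length of $S$ over $I(x)$ is at least $\sigma/2$.

If $y\in I(x)$, then $\frac23r(y)\le r(x)\le2r(y)$, and so $|x-y|\le r(y)$. Hence, for fixed $y$,

$$\int_{\{x:\,y\in I(x)\}}\frac{dx}{r(x)}\le3 .$$

We integrate this with respect to the arc length of $S$ and use Fubini's theorem. The result is

$$\int_E\frac{dx}{r(x)}\le\frac{6\ell}{\sigma}.$$

Now $\mathcal N_k=\int_{-R}^R\lambda^b\,dx/r(\lambda^bx)$. Using (11) on $E$ and (12) outside $E$, we obtain

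$$\mathcal N_k\le6\,\mathcal N_{k-b}+48\rho^{-1}A^{3b}\,\ell. \tag{14}$$

If $S$ is continuously differentiable, put $\ell'=\lambda^m\max_{|y|\le\lambda^m/2}|S'(y)|$. For $x\in E$ we have $\sigma/2\le r(x)\,\ell'\lambda^{-m}$, so $R/r(x)\le2\ell'/\sigma$. The same two inequalities then give

$$\mathcal M_k\le6\,\mathcal M_{k-b}+16\rho^{-1}A^{3b}\,\ell'. \tag{15}$$

We iterate (14) and (15) down to an index smaller than $b$, where (13) applies. This yields

$$\mathcal N_m\le C\,6^{m/b}A^{3b}(1+\ell),$$

and the same bound for $\mathcal M_m$ with $\ell'$. Choose $b=\lceil\sqrt m\,\rceil$. Then every $S$ with $|S-W|\le e^{-C\sqrt m}$ satisfies

$$\mathcal N_m\le e^{C\sqrt m}(1+\ell),\qquad\mathcal M_m\le e^{C\sqrt m}(1+\ell'). \tag{16}$$

The choice $S=W$ gives the reverse of (10):

$$\mathcal N_m\le e^{C\sqrt m}L_m,\qquad\mathcal M_m\le e^{C\sqrt m}G_m. \tag{17}$$

Next let $S$ be rational of degree $n$, with $|S-W|\le\delta$. We have $n\ge1$ when $\delta<\rho/2$. A non-constant component takes each value at most $n$ times, so its total variation is at most $n(D_m+2\delta)$. Thus

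$$\ell\le2n(D_m+2\delta). \tag{18}$$

This is unaffected by a monotone change of parameter. If $S$ is a polynomial in $\xi$, Bernstein's inequality gives $\ell'\le2n(D_m+\delta)$. Together with (10) and (16), these estimates prove both lower bounds in (b).

**Step 4. Construction of the series.** The extensions of $W$ to two good discs agree on their intersection. So $W$ is holomorphic in the union of all good discs.

Define real points $\xi_j$, $j\in\mathbb Z$, by

$$\int_0^{\xi_j}\frac{dx}{r(x)}=\frac j8 .$$

They exist and tend to $\pm\infty$, since $r(x)\le1+|x|$. On $[\xi_j,\xi_{j+1}]$ the function $\log r$ varies by at most $1/8$. Hence this interval has length at most $r(y)/7$ for each of its points $y$.

Let $\gamma_j$ be the arc $x+ir(x)/2$, $\xi_j\le x\le\xi_{j+1}$, oriented to the right. Its length is less than $r(\xi_j)/6$. The poles and the coefficients are

$$z_j=\xi_j+\tfrac i2r(\xi_j),\qquad c_{jk}=\frac1{2\pi i}\int_{\gamma_j}W(z)\,(z-z_j)^{k-1}\,dz. \tag{19}$$

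Put $R=\lambda^m$. Let $J_m$ consist of the $j$ for which $[\xi_j,\xi_{j+1}]$ meets $[-2R,2R]$. These intervals lie in $[-3R,3R]$, so (13) gives $\#J_m\le C\mathcal N_m$.

We apply Cauchy's formula, for real $|\xi|\le R$, on the closed contour formed by the arcs $\gamma_j$ with $j\in J_m$, their mirror images, and two vertical sides. By (10) and (13), we have $|W|\le M:=C\mathcal N_m$ on this contour.

For $z\in\gamma_j$ and real $\xi$ we have $|z-z_j|\le|\xi-z_j|/3$. The contribution of $\gamma_j$ is therefore

$$\frac1{2\pi i}\int_{\gamma_j}\frac{W(z)\,dz}{\xi-z}=\sum_{k\ge1}\frac{c_{jk}}{(\xi-z_j)^k},$$

and the $k$-th term is at most $M3^{-k}$. The mirror arc contributes the complex conjugate.

On each vertical side $|z|\ge2R$, and the length of the side is at most $2|z|$. We expand $1/(z-\xi)$ in powers of $\xi$. The terms of degree less than $q$ give the real polynomial $P_{m,q}$, and the remainder is at most $CM2^{-q}$. Altogether,

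$$|W-S_{m,q}|\le C\,\mathcal N_m^2\,2^{-q},\qquad\deg S_{m,q}\le q\,(2\,\#J_m+1).$$

Since $\mathcal N_m\le e^{Cm}$ by (13), these bounds and (17) prove (a). They also give, for $\delta\le1/2$,

$$n_m(\delta)\le C\,\mathcal N_m\log(\mathcal N_m/\delta). \tag{20}$$

For polynomials, consider the ellipse with foci $\pm R$ and minor semi-axis $R/\mathcal M_m$. Its interior lies in the union of the good discs centred in $[-R,R]$, and there $|W|\le C\mathcal M_m$. By Bernstein's classical estimate, the Chebyshev expansion truncated at degree $n$ has error at most $C\mathcal M_m^2e^{-cn/\mathcal M_m}$. Hence

$$n_m^{\rm pol}(\delta)\le C\,\mathcal M_m\log(\mathcal M_m/\delta).$$

With (17) and (20), this completes the proof of (b).

**Step 5. Fixed accuracy.** Let $h>0$. Fix $b$ with $\lambda^b\ge4$ and $12^{1/b}<e^h$, and put $\delta_0=\min(\sigma/4,1/2)$. Take any $h'<h$ with $e^{h'b}\ge12$.

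By (10), the sequence $\mathcal N_me^{-h'm}$ is unbounded. So it exceeds all its previous values infinitely often. For such $m\ge b$,

$$\mathcal N_m\ge e^{h'm},\qquad\mathcal N_m\ge12\,\mathcal N_{m-b}.$$

Then (14), with $k=m$, gives $\mathcal N_m\le C\ell$ for every $S$ within $\delta_0$ of $W$.

With $S=W$ we get $\mathcal N_m\le CL_m$. Step 4 then gives the upper bounds in (c). With a rational $S$, (18) gives $n_m(\delta)\ge c\,\mathcal N_m/D_m$. By (10) this is the lower bound in (c).

The last inequality also shows that the upper limit in (c) is at least $h'$, for every such $h'$. By (17) and (20) it is at most $h$. ∎

The coefficients (19) are determined by the Moser series. The arc $\gamma_j$ lies within $\frac23r(\xi_j)$ of $\xi_j$, so we can integrate term by term the Taylor series of $W$ at $\xi_j$. That series is found by composing the Moser series with the expansions of $F$ along a real orbit, as in the method of CEK.

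We now compare the three kinds of series in the standard map. By (4), $G_m=\lambda^m|W'(0)|$. We claim that $h<\log\lambda$.

For a smooth area-preserving map of the torus we use three known facts:

- The growth rate of the length of a smooth arc is at most the topological entropy (Yomdin 1987).
- Some ergodic measure $\mu$ attains the topological entropy (Newhouse 1989).
- The entropy of $\mu$ is at most its larger Lyapunov exponent (Ruelle 1978).

The entries of $DF$ are bounded in modulus by those of the positive matrix $DF(O)$. The bound is strict in the first entry unless $\cos(x_1+x_2)=1$. We use the $\ell^1$ norm weighted by the positive left eigenvector of $DF(O)$. Then $\|DF^2(x)\|\le\lambda^2$, with strict inequality unless $\cos(x_1+x_2)=1$ at the point $F(x)$.

If $h\ge\log\lambda$, it follows that $x_1+x_2\equiv0\pmod{2\pi}$ almost everywhere with respect to $\mu$. By invariance $\mu$ is then concentrated at $O$, and has zero entropy. This contradiction proves the claim.

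The degrees needed to obtain the $m$-th arc of the standard map with accuracy $e^{-m}$ are therefore as follows.

| Series | Degree |
|---|---|
| Moser series | a tower of height $m+O(1)$ |
| best polynomials | $\lambda^me^{O(\sqrt m)}$ |
| partial fractions (8), or best rational functions | $L_me^{O(\sqrt m)}\le e^{(h+o(1))m}$, with $h<\log\lambda$ |

In the second mapping (2) and in the Hamiltonian (6), the Moser series diverges on the $m$-th arc for all large $m$. The series (9) converges on every arc, in these systems and in (7). Applied to $F$ and to $F^{-1}$, it gives every homoclinic and heteroclinic point as an intersection of two curves, each represented by one fixed series.

We finally note the limits of these results. Theorem 4 counts the terms of a formula valid on a whole arc, not the operations needed to compute one point. It does not cover the Hénon map, whose curves escape to infinity and violate (U). We have not treated the Moser invariant curves off the axes. We also do not know whether the sharper bounds in (c) hold for every large $m$.
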